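\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\K}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ghilb}{G\operatorname{-Hilb}}
\newcommand{\hilbg}{\operatorname{Hilb}^{G}}
\numberwithin{equation}{section}

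\begin{document}

\title[Distinguished $G$-constellations]{Moduli of McKay quiver
representations: distinguished $G$-constellations without Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset\GL(n,\K)$ be finite and abelian. Craw, Maclagan and Thomas
showed that the $G$-constellation attached to a torus orbit of the
coherent component $Y_\theta$ is found by solving a linear program and
taking an initial module. We give a short proof, valid for every
parameter $\theta$. The initial module is computed by linear algebra,
and the slack variables of the program define an explicit curve that
ends at the required point of $Y_\theta$. No Gr\"obner basis and no
computation of the fan of $Y_\theta$ is needed. We then deduce the same
authors' results on the fixed points and affine charts of Nakamura's
$G$-Hilbert scheme.
\end{abstract}

\maketitle

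\section{Introduction}

Moduli spaces $\mathcal M_\theta$ of $\theta$-stable representations of
the McKay quiver give crepant resolutions of $\mathbb C^n/G$ when
$G\subset\SL(n,\mathbb C)$ is finite, $\theta$ is generic and $n\le 3$.
This is due to Kronheimer~\cite{Kronheimer} and
Bridgeland--King--Reid~\cite{BKR}; see also \cite{CrawIshii}. For other
groups $\mathcal M_\theta$ can be reducible. When $G\subset\GL(n,\K)$ is
abelian, Craw--Maclagan--Thomas~\cite{CMT1} constructed the component
$Y_\theta$ birational to $\mathbb A^n_\K/G$ as a toric variety, possibly
nonnormal. The main theorem of their sequel \cite{CMT2} identifies the
module, or $G$-constellation, carried by the distinguished point of each
torus orbit of $Y_\theta$. The purpose of this paper is to prove that
theorem directly from the definitions.

To state it, grade $S=\K[x_1,\dots,x_n]$ by the character group $G^*$,
with $\deg(x_i)=\rho_i$. Let $A=\bigoplus_{\rho\in G^*}S\be_\rho$ be the
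free module with $\deg(\be_\rho)=\rho$. A McKay quiver representation
$b=(b_i^\rho)$ corresponds to the $G$-constellation $A/M_b$, where
\[
M_b=\langle x_i\be_\rho-b_i^\rho\be_{\rho\rho_i} :
1\le i\le n,\ \rho\in G^*\rangle .
\]
Taking every $b_i^\rho$ equal to $1$ gives the \emph{McKay module}
$M_G$. Put $r=|G|$ and
$\Theta=\{\theta\in\Q^r:\sum_\rho\theta_\rho=0\}$, and for
$\bw\in\Q^n_{\ge0}$ put
\[
P^\vee_\bw=\{\bv\in\Q^r : w_i+v_\rho-v_{\rho\rho_i}\ge0
\text{ for all } i,\rho\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CMT2}}]\label{thm:main}
Let $\theta\in\Theta$ and $\bw\in\Q^n_{\ge0}$, and let $\bv$ be any
minimizer of $\theta\cdot\bv$ on $P^\vee_\bw$. Define $b$ by
\begin{equation}\label{eq:b}
b_i^\rho=\begin{cases}
1&\text{if } w_i+v_\rho-v_{\rho\rho_i}=0,\\
0&\text{if } w_i+v_\rho-v_{\rho\rho_i}>0.
\end{cases}
\end{equation}
Then:
\begin{enumerate}
\item $M_b$ equals the initial module $\inn_{(\bv,\bw)}(M_G)$;
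\item $b$ is $\theta$-semistable, and it represents the distinguished
point of $Y_\theta$ determined by $\bw$.
\end{enumerate}
Thus $A/M_b=A/\inn_{(\bv,\bw)}(M_G)$ is the distinguished
$\theta$-semistable $G$-constellation.
\end{theorem}

When $\theta$ is not generic, nonisomorphic modules can represent one
point of $Y_\theta$, and the last sentence is an equality of points.
Proposition~\ref{prop:rep} recovers the particular representative used
in \cite{CMT2}, and Example~\ref{ex:wall} shows that one cannot ask for
an isomorphism for all $\theta$ and all $\bv$.

In \cite{CMT2}, part (1) is proved by refining $(\bv,\bw)$ to a term
order, checking Buchberger's criterion, and passing back to the weight
order. Part (2) is imported from \cite[Theorem~7.2]{CMT1}, whose proof
begins by computing the fan of $Y_\theta$ as the normal fan of a slice
of a cone. We replace these steps by two observations.
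\begin{itemize}
\item In each degree, $M_G$ is the hyperplane on which the coefficients
sum to zero. Passing to initial forms restricts this sum to the
monomials of least weight.
\item The curve $t\mapsto(t^{\,w_i+v_\rho-v_{\rho\rho_i}})$ lifts the
one-parameter subgroup $t^\bw$ and takes the value $b$ at $t=0$.
Optimality of $\bv$ gives a semi-invariant monomial equal to $1$ along
the curve, so the whole curve maps to $Y_\theta$.
\end{itemize}
Beyond the definitions, the only result used is Farkas' lemma.

The other main result of \cite{CMT2} concerns Nakamura's irreducible
$G$-Hilbert scheme $\hilbg\subseteq\ghilb$ from \cite{Nakamura}. Let $M$
be the kernel of $\deg\colon\Z^n\to G^*$, and let $I_M\subset S$ be
generated by the binomials $x^\bu-x^{\bu'}$ with $\bu-\bu'\in M$. For a
monomial ideal $J$, let $A_J$ be the semigroup generated by the vectors
$\bu-\bu'\in M$ with $x^\bu\in J$ and $x^{\bu'}\in S\smallsetminus J$.

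\begin{corollary}[{\cite[Corollary 1.2]{CMT2}}]\label{cor:fixed}
The monomial ideals that define points of $\hilbg$ are exactly the
monomial ideals of the form $\inn_\bw(I_M)$ with $\bw\in\Q^n_{\ge0}$.
\end{corollary}

\begin{theorem}[{\cite[Theorem 1.3]{CMT2}}]\label{thm:charts}
For each monomial ideal $J=\inn_\bw(I_M)$, the torus-invariant affine
chart of $\hilbg$ at $[J]$ is $\Spec\K[A_J]$. These charts cover
$\hilbg$.
\end{theorem}

We prove both without the unimodularity and flow decomposition arguments
of \cite[Lemmas~4.7 and~4.8]{CMT2}. We do not revisit the reducible and
nonnormal examples of that paper.

Several ingredients have precedents. The inequalities defining
$P^\vee_\bw$ appear in Logvinenko's classification of families of
$G$-constellations \cite{Log1}. In \cite[\S4.5]{Log2} he shows that a
family on a resolution that optimizes a linear function of this kind is
semistable at general points of the exceptional divisors. Apart from
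\cite{CMT1}, this is the closest antecedent of our proof of part (2),
whose first step is the textbook optimality condition for a linear
program. Lemma~\ref{lem:light} is a version, for modules and arbitrary
weights, of the familiar fact that the standard monomials of a lattice
ideal are the cheapest in their degrees \cite{SWZ},
\cite[Chapter~5]{GBCP}. Charts obtained by fixing a monomial basis go
back to Nakamura~\cite{Nakamura}, and were extended to other parameters
by Jung~\cite[\S2]{Jung}. Section~\ref{sec:charts} carries out that idea
inside a semigroup, using a telescoping step also found in
\cite[\S2.2]{Jung} and \cite[\S2.2]{Kaijima}.

The paper is arranged as follows. Section~\ref{sec:moduli} collects the
definitions. The two parts of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:initial} and~\ref{sec:curve}. The rest of
Section~\ref{sec:dist} treats representatives and
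Corollary~\ref{cor:fixed}, and Section~\ref{sec:charts} proves
Theorem~\ref{thm:charts}.

\medskip
\noindent\textbf{Conventions.} The field $\K$ is algebraically closed,
of characteristic not dividing $r$. Points are closed points, and
semigroups contain $0$. We identify $\Q^m$ with its dual by the dot
product. \emph{Farkas' lemma} \cite[\S7.3]{Schrijver} is the following
statement: given finitely many vectors of $\Q^m$, if every linear
functional that is nonnegative on all of them is nonnegative on
$\theta\in\Q^m$, then $\theta$ is a nonnegative rational combination of
them.

\section{Quiver representations and $G$-constellations}
\label{sec:moduli}

This section recalls the setting of \cite{CMT1,CMT2}. We take $G$ to be
a subgroup of the diagonal torus $T=(\K^*)^n$, so that its diagonal
characters $\rho_1,\dots,\rho_n$ generate $G^*$. The trivial character
is $\rho_0$.

\subsection{The coherent component}
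The McKay quiver has vertex set $G^*$, and one arrow $a=(i,\rho)$ from
$\rho\rho_i$ to $\rho$ for each $i$ and $\rho$. Writing $\epsilon_\rho$
and $\epsilon_i$ for the standard basis vectors of $\Z^r$ and $\Z^n$, set
\[
B_a=\epsilon_\rho-\epsilon_{\rho\rho_i}\in\Z^r,\qquad
C_a=(B_a,\epsilon_i)\in\Z^r\times\Z^n .
\]
A \emph{representation} is a point $b=(b_a)=(b_i^\rho)$ of
$\mathbb A^{nr}_\K=\Spec\K[z_a]$ satisfying
\begin{equation}\label{eq:rel}
b_j^{\rho\rho_i}b_i^\rho=b_i^{\rho\rho_j}b_j^\rho
\quad\text{for all } i,j,\rho .
\end{equation}
The torus $(\K^*)^r\times T$ acts on representations, scaling $b_a$ by
the character $C_a$. Let $V$ be the closure of the orbit of
$\one=(1,\dots,1)$. Thus $V=\Spec\K[\N C]$, where $\N C$ is the
semigroup generated by the $C_a$.

Grade $\K[V]$ by giving $z_a$ the degree $B_a$. For $\theta\in\Theta$, a
point of $V$ is \emph{$\theta$-semistable} if some function of degree
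$j\theta$, with $j>0$, is nonzero there. These points form an open set
$V^{ss}$. It contains $\one$, since the quiver is strongly connected and
so the $B_a$ span $\Theta$ as a cone. The GIT quotient by $(\K^*)^r$ is
the morphism
\[
q\colon V^{ss}\longrightarrow
Y_\theta:=\Proj\textstyle\bigoplus_{j\ge0}\K[V]_{j\theta},
\]
where $\theta$ is first scaled to be integral. It is
$(\K^*)^r$-invariant and $T$-equivariant. The parameter $\theta$ is
\emph{generic} if all semistable representations are stable. In that
case each fiber of $q$ is a single $(\K^*)^r$-orbit.

\subsection{Distinguished points}
The variety $Y_\theta$ is toric with base point $q(\one)$. In a toric
variety, normal or not, the distinguished point of the cone containing
$\bw$ in its relative interior is defined on the chart of that cone: the
monomial function $x^\bm$ takes the value $1$ if $\bw\cdot\bm=0$, and
$0$ if $\bw\cdot\bm>0$. After scaling $\bw$ to be integral, this value
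is the limit of $t^{\bw\cdot\bm}$ as $t\to0$. So, as in
\cite[\S2.3]{Fulton}, the \emph{distinguished point} determined by $\bw$
is
\begin{equation}\label{eq:limit}
y_{\theta,\bw}=\lim_{t\to0}\,t^\bw\cdot q(\one).
\end{equation}

\subsection{$G$-constellations}
A \emph{$G$-constellation} is a $G^*$-graded $S$-module of dimension one
in every degree. Let $W\subset A$ be the $\K$-span of the $\be_\rho$.
The generators of $M_b$ remove the variables from a monomial one at a
time, so for every $b\in\mathbb A^{nr}_\K$ we have
\begin{equation}\label{eq:span}
A=M_b+W .
\end{equation}
The relations \eqref{eq:rel} say that the operators
$x_i\colon\be_\rho\mapsto b_i^\rho\be_{\rho\rho_i}$ on $W$ commute. A
representation $b$ therefore makes $W$ into a $G$-constellation, and
\eqref{eq:span} identifies it with $A/M_b$.

In \cite{CMT2} the module $A$ is also an algebra, whose left ideals are
its graded $S$-submodules. The generators of $M_b$ are homogeneous, so
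they generate the same object in either sense.

\section{The initial modules of the McKay module}\label{sec:initial}

Fix $\bv\in\Q^r$ and $\bw\in\Q^n_{\ge0}$. Give the monomial $x^\bu$ of
$S$ the weight $\bw\cdot\bu$, and the monomial $x^\bu\be_\rho$ of $A$
the weight $\bw\cdot\bu+v_\rho$. The \emph{initial form} $\inn(f)$ is
the sum of the terms of $f$ of greatest weight. The initial module of a
submodule is generated by the initial forms of its elements. It is also
their $\K$-span, because $x^\bu\inn(f)=\inn(x^\bu f)$.

Call a monomial \emph{light} if it has the least weight among the
monomials of its $G^*$-degree. The weights are bounded below and have a
common denominator, so every degree contains a light monomial.

Modulo $M_G$, every monomial of degree $\rho$ is congruent to
$\be_\rho$. Hence $M_G$, like $I_M$, is the span of the differences of
monomials of equal degree. Equivalently, each consists of the elements
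whose coefficients in every degree sum to zero.

\begin{lemma}\label{lem:light}
Let $H$ be $M_G\subset A$ or $I_M\subset S$. An element lies in
$\inn(H)$ if and only if, in every degree, the coefficients of its light
monomials sum to zero.
\end{lemma}

\begin{proof}
Let $f\in H$, and suppose that a light monomial of degree $\rho$ occurs
in $\inn(f)$. No term of $f$ has greater weight, and no monomial of
degree $\rho$ has smaller weight. So all terms of $f$ of degree $\rho$
are light and occur in $\inn(f)$, and their coefficients sum to zero.
Thus every initial form satisfies the condition.

Conversely, the elements satisfying the condition are spanned by the
monomials $m$ that are not light and by the differences $m-m'$ of light
monomials of equal degree. Each of these is $\inn(m-m')$ for a light
monomial $m'$ of the same degree as $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
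Repeated use of the inequalities defining $P^\vee_\bw$ gives
\begin{equation}\label{eq:path}
\bw\cdot\bu+v_\rho\ \ge\ v_{\rho\deg(\bu)}
\qquad(\bv\in P^\vee_\bw,\ \bu\in\N^n,\ \rho\in G^*).
\end{equation}
So every $\be_\rho$ is light, and Lemma~\ref{lem:light} shows that
$\inn(M_G)\cap W=0$. By \eqref{eq:b} we have
\[
x_i\be_\rho-b_i^\rho\be_{\rho\rho_i}
=\inn(x_i\be_\rho-\be_{\rho\rho_i}),
\]
so $M_b\subseteq\inn(M_G)$. Since $A=M_b+W$, equality holds.
\end{proof}

\section{Distinguished $G$-constellations as limits}\label{sec:dist}

\subsection{The curve defined by an optimal solution}\label{sec:curve}
For $\bv\in P^\vee_\bw$, the \emph{slack} of the arrow $a=(i,\rho)$ is
\[
c_a=(\bv,\bw)\cdot C_a=w_i+\bv\cdot B_a\ge0 .
\]
We call $a$ \emph{tight} if $c_a=0$. We call $\bv$ \emph{optimal} if it
minimizes $\theta\cdot\bv$ on $P^\vee_\bw$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
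Scaling $(\bv,\bw)$ by a positive integer changes neither the hypothesis
nor the conclusion, so assume that it is integral.

Suppose that $\delta\in\Q^r$ satisfies $\delta\cdot B_a\ge0$ for all
tight $a$. Then $\bv+\eta\delta\in P^\vee_\bw$ for small $\eta>0$, so
$\delta\cdot\theta\ge0$ by optimality. By Farkas' lemma there are $j>0$
and $\lambda_a\in\N$ with $j\theta=\sum_{a\text{ tight}}\lambda_aB_a$.
The monomial $s=\prod_{a\text{ tight}}z_a^{\lambda_a}$ then has degree
$j\theta$.

Consider the morphism
\[
\beta\colon\mathbb A^1_\K\longrightarrow\mathbb A^{nr}_\K,\qquad
\beta(t)=(t^{c_a})_a .
\]
We have $\beta(0)=b$, and $\beta(t)=(t^\bv,t^\bw)\cdot\one$ for $t\ne0$.
As $V$ is closed, $\beta$ maps into $V$. Since $s(\beta(t))=1$ for all
$t$, it maps into $V^{ss}$. Hence $q\circ\beta$ is a morphism
$\mathbb A^1_\K\to Y_\theta$, and it equals $t^\bw\cdot q(\one)$ for
$t\neq0$. Its value $q(b)$ at $t=0$ is therefore the limit
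\eqref{eq:limit}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The choice of representative}
In \cite{CMT2} the distinguished $G$-constellation is written
$A/M_{\theta,\bw}$, and comes from a particular representation
$b_{\theta,\bw}$, described as follows (see \cite[\S4.2]{CMT2}). Let $P$
be the cone generated by the $C_a$. Let $F_\theta$ be the set of points
$(\theta,\bm)\in P$ at which $\bw\cdot\bm$ is least, and let $F$ be the
smallest face of $P$ containing $F_\theta$. Then $b_{\theta,\bw}$ has
entry $1$ at $a$ if $C_a\in F$, and entry $0$ otherwise.

Optimal vectors exist, because $0\in P^\vee_\bw$ and \eqref{eq:path}
bounds all differences $v_\rho-v_{\rho'}$. The midpoint of two optimal
vectors is optimal, and its tight arrows are those tight for both. So
there is an optimal vector whose tight arrows are tight for every
optimal vector. We call such a vector \emph{interior}. The next
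statement is an instance of strict complementarity \cite{GT}, and we
include the proof.

\begin{proposition}\label{prop:rep}
In Theorem~\ref{thm:main}, suppose that $\bv$ is interior or that
$\theta$ is generic. Then $b=b_{\theta,\bw}$, so
$M_{\theta,\bw}=M_b=\inn_{(\bv,\bw)}(M_G)$.
\end{proposition}

\begin{proof}
Let $\bv$ be interior. We saw that $\theta$ lies in the cone generated
by the tight $B_a$. If $\delta$ is nonnegative on this cone and
$\delta\cdot\theta=0$, then $\bv+\eta\delta$ is optimal for small
$\eta>0$, so $\delta$ vanishes on the cone. Hence $\theta$ lies on no
proper face, and $\theta=\sum_{a\text{ tight}}\lambda_aB_a$ with every
$\lambda_a>0$.

The point $\sum_{a\text{ tight}}\lambda_aC_a$ has first component
$\theta$ and lies in the relative interior of the face
$F'=P\cap(\bv,\bw)^\perp$. Since $(\bv,\bw)$ is nonnegative on $P$, it
follows that $F_\theta=F'\cap(\{\theta\}\times\Q^n)$. This set meets the
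relative interior of $F'$, so $F=F'$ and $b=b_{\theta,\bw}$.

Now let $\theta$ be generic. By Theorem~\ref{thm:main}(2), the vectors
$b$ obtained from different optimal $\bv$ lie in one fiber of $q$, which
is a torus orbit. They have the same support and entries in $\{0,1\}$,
so they are all equal.
\end{proof}

\begin{example}\label{ex:wall}
Take $G=\{\pm1\}\subset\GL(1,\K)$, $\theta=0$ and $\bw=1$. Both
$\bv=(0,0)$ and $\bv=(0,1)$ are optimal, and they give $b=(0,0)$ and
$b=(1,0)$. The variable acts as zero on the first module but not on the
second. The two modules represent the same point of $Y_0$ and are not
isomorphic.
\end{example}

\subsection{The case of $G$-clusters}
From now on we use the parameter
$\vartheta=\sum_\rho(\epsilon_{\rho_0}-\epsilon_\rho)$, together with
three background facts that also underlie \cite{CMT2}.
\begin{enumerate}
\item[(a)] A representation $b$ is $\vartheta$-semistable exactly when
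$\be_{\rho_0}$ generates the $S$-module $A/M_b$. Sending $b$ to the
annihilator of $\be_{\rho_0}$ identifies $\mathcal M_\vartheta$ with
$\ghilb$ \cite{ItoNakajima}. It identifies $Y_\vartheta$ with $\hilbg$,
the closure of the $T$-orbit of $[I_M]$ \cite[Corollary~1.2]{CMT1}. The
$T$-fixed points are those given by monomial ideals.
\item[(b)] The natural $T$-equivariant morphism
$Y_\vartheta\to\mathbb A^n_\K/G$ is projective and birational
\cite[Theorem~1.1]{CMT1}. In particular, the fan of $Y_\vartheta$ has
support $\Q^n_{\ge0}$.
\item[(c)] Every $T$-orbit of $Y_\vartheta$ contains a distinguished
point. This is the orbit--cone correspondence
\cite[\S3.2 and Appendix to Chapter~3]{CLS}.
\end{enumerate}

\begin{remark}
The sign of $\vartheta$ is opposite to the one written in \cite{CMT2}.
That sign makes the quiver representation generated at $\rho_0$, whereas
we need its dual $A/M_b$ to be generated there. Indeed, the coefficient
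of $\be_\rho$ in $x^\bu\be_{\rho_0}$, for $\deg(\bu)=\rho$, is a
monomial in $b$ of degree $\epsilon_{\rho_0}-\epsilon_\rho$. The
statements of Corollary~\ref{cor:fixed} and Theorem~\ref{thm:charts} do
not involve this sign.
\end{remark}

\begin{proposition}\label{prop:cluster}
For every $\bw\in\Q^n_{\ge0}$ we have
$y_{\vartheta,\bw}=[\inn_\bw(I_M)]$.
\end{proposition}

\begin{proof}
Put $v_\rho=\min\{\bw\cdot\bu:\bu\in\N^n,\ \deg(\bu)=\rho\}$. Then
$v_{\rho_0}=0$ and $v_{\rho\rho_i}\le v_\rho+w_i$, so
$\bv\in P^\vee_\bw$. For any $\bv'\in P^\vee_\bw$, inequality
\eqref{eq:path} gives $v'_{\rho_0}-v'_\rho\ge-v_\rho$. Summing over
$\rho$ shows that $\vartheta\cdot\bv'\ge\vartheta\cdot\bv$, so $\bv$ is
optimal.

By Theorem~\ref{thm:main} and (a), the ideal of $y_{\vartheta,\bw}$ is
\[
\{f\in S: f\be_{\rho_0}\in\inn_{(\bv,\bw)}(M_G)\}.
\]
The monomial $x^\bu\be_{\rho_0}$ is light in $A$ exactly when
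$\bw\cdot\bu=v_{\deg(\bu)}$, that is, when $x^\bu$ is light in $S$. By
Lemma~\ref{lem:light}, the ideal above is $\inn_\bw(I_M)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Each $\inn_\bw(I_M)$ defines a point of $\hilbg$ by
Proposition~\ref{prop:cluster}. Conversely, a monomial ideal $J$ with
$[J]\in\hilbg$ is a $T$-fixed point. By (b) and (c) this point is
$y_{\vartheta,\bw}$ for some $\bw\in\Q^n_{\ge0}$, so $J=\inn_\bw(I_M)$.
\end{proof}

\section{Affine charts on Nakamura's $G$-Hilbert scheme}
\label{sec:charts}

Each chart is obtained by inverting a single monomial of $\K[\N C]$.

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
Let $J=\inn_\bw(I_M)$ be a monomial ideal. By Lemma~\ref{lem:light}, the
monomials outside $J$ are the light ones. The difference of two light
monomials of equal degree lies in $J$, so each degree $\rho$ has just
one, say $x^{\bu_\rho}$. We have $\bu_{\rho_0}=0$, and $A_J$ is
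generated by the vectors $\bu-\bu_{\deg(\bu)}$ for $\bu\in\N^n$.

For $\bu\in\N^n$ set
$\bp(\bu)=(\epsilon_{\rho_0}-\epsilon_{\deg(\bu)},\bu)\in\Z^r\times\Z^n$.
If $\deg(\bu)=\rho$, then
\begin{equation}\label{eq:p}
\bp(\bu+\epsilon_i)-\bp(\bu)=C_{(i,\rho)},\qquad
\bp(\bu)-\bp(\bu_\rho)=(0,\bu-\bu_\rho).
\end{equation}
The first identity shows inductively that $\bp(\bu)\in\N C$. Let $L$ be
the lattice generated by the $\bp(\bu_\rho)$. Taking $\bu=\bu_\rho$ in
the first identity shows that the $C_a$ and the $\bp(\bu)$ generate the
same semigroup modulo $L$. The second identity then gives
\begin{equation}\label{eq:split}
\N C+L=(0\times A_J)+L .
\end{equation}
Moreover $L\cap(0\times\Z^n)=0$, since $\bp(\bu_{\rho_0})=0$ and the
vectors $\epsilon_{\rho_0}-\epsilon_\rho$ with $\rho\neq\rho_0$ are
linearly independent.

The monomial $s\in\K[\N C]$ with exponent $\sum_\rho\bp(\bu_\rho)$ has
degree $\vartheta$. Its nonvanishing locus $U_J\subseteq Y_\vartheta$ is
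a $T$-invariant affine open set. The coordinate ring of $U_J$ is the
degree-zero part of $\K[\N C][s^{-1}]=\K[\N C+L]$, which is $\K[A_J]$ by
\eqref{eq:split}. As $\bw$ is nonnegative on $A_J$, the limit
\eqref{eq:limit} lies in $U_J$. This limit is $[J]$ by
Proposition~\ref{prop:cluster}, so $U_J$ is the chart at $[J]$.

Let $X$ be the complement of the union of the $U_J$. It is closed and
$T$-invariant, and by Corollary~\ref{cor:fixed} it has no fixed point.
Suppose that $X\neq\emptyset$. By (b) its image in $\mathbb A^n_\K/G$ is
closed and $T$-invariant, so it contains the origin. The fiber of $X$
over the origin is then nonempty, projective and $T$-invariant. A torus
acting on a nonempty projective variety has a fixed point
\cite[Theorem~10.4]{Borel}, which is a contradiction.
\end{proof}

\end{document}
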